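# PBW bases of coideal subalgebras from maximal chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kharchenko proved that, in a character Hopf algebra, every right coideal subalgebra containing the group-like elements has a PBW basis which extends to a PBW basis of the whole algebra. We give a short, self-contained proof, valid over any field and for any set of generators. It uses no Lyndon words and no earlier PBW theorem. In the graded case, a derivation shows that every minimal extension of coideal subalgebras is free on the powers of one element. Any maximal chain of such subalgebras therefore yields a PBW basis.

## 1. Introduction

Let $k$ be any field. A Hopf algebra $H$ is a *character Hopf algebra* if its group $G$ of group-like elements is abelian and $H$ is generated by $G$ and elements $s_i$ ($i\in I$) with
$$\Delta(s_i)=s_i\otimes 1+a_i\otimes s_i,\qquad a_i\in G,\qquad gs_ig^{-1}\in ks_i\quad(g\in G).$$
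The set $I$ may be infinite. A *right coideal subalgebra* is a unital subalgebra $U$ with $\Delta(U)\subseteq U\otimes H$.

Let $P\subseteq H$ be a linearly ordered set with a *height function* $h:P\to\{2,3,\dots,\infty\}$. The *monomials* in $P$ are the expressions
$$v_1^{n_1}\cdots v_r^{n_r},\qquad r\ge 0,\quad v_1<\dots<v_r \text{ in } P,\quad 0<n_l<h(v_l).$$
Following [Kh07], we call $P$ a *set of PBW generators* of a subalgebra $U\supseteq kG$ if the products $gm$, with $g\in G$ and $m$ a monomial, form a basis of $U$.

**Theorem** (Kharchenko [Kh07, Theorem 1.1]). *Let $H$ be a character Hopf algebra and $U$ a right coideal subalgebra containing $G$. Then $H$ has a set $P$ of PBW generators with a subset $T$ which, with the same order and heights, is a set of PBW generators of $U$.*

### Previous proofs

Kharchenko's proof [Kh07, Kh08] starts from his PBW theorem for $H$ [Kh99], whose generators are bracketed Lyndon words. He replaces some generators by "thin" elements of $U$, shows that the result is again a PBW system, and analyses the leading terms of coproducts of monomials.

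The Lyndon word method was developed further in [Uf, GH, ZSL, LZ]. The strongest form of the theorem that I know is due to Zhou [Zh, Theorem A]. It covers more pointed Hopf algebras, pairs of coideal subalgebras, and arbitrary orders on the generators. Its proof uses Lyndon words, braided commutators and "bounded" comultiplications on free algebras. Recent work still relies on these methods: [YZ1] uses thin replacements, and [YZ2] uses Zhou's construction.

### What is new

The contribution is the proof, which rests on two statements about graded right coideal subalgebras.

* If nothing lies strictly between $B\subsetneq A$, then $B$ is the kernel of a derivation on $A$. It follows that $A=\bigoplus_{n<h}Bx^n$ for a single element $x$ (Lemma 2).
* *Every* maximal chain gives a PBW basis adapted to all its members (Lemma 3).

The bases of $H$ and $U$ are obtained together, by choosing a chain that passes through $U$. No combinatorics of words, straightening process, change of PBW generators or braided category is needed. The proof occupies Sections 2–5 and quotes no structure theorem. Section 6, which is not needed for the Theorem, shows that the same argument also gives Zhou's Theorem A. The generators come from Zorn's lemma, so the method does not give Kharchenko's additional description of them by Lyndon words.

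Several ingredients have precedents. The filtration in Section 2 is Kharchenko's, and Lemma 1 is a special case of the structure theorem for Hopf modules. Decomposing an algebra over the kernel of a skew derivation is familiar for Nichols algebras [Gr, He]. Chains of coideal subalgebras are related to PBW decompositions through the Weyl groupoid in [HS, An]. Zhou [Zh, Theorems B and C] deduces from his PBW basis that chains with one-generator steps exist. Here the chain comes first and the basis is deduced from it.

## 2. The associated graded algebra

Put $t_i=a_i^{-1}s_i$ and $g_i=a_i^{-1}$. Then $G$ and the $t_i$ generate $H$, and there are characters $\chi_i:G\to k^\times$ with
$$\Delta(t_i)=t_i\otimes g_i+1\otimes t_i,\qquad gt_i=\chi_i(g)\,t_ig\quad (g\in G).\tag{1}$$

Well-order $I$, and let $\Gamma$ be the free commutative monoid with basis $(e_i)_{i\in I}$. Compare two elements of $\Gamma$ at the largest index where their coordinates differ. This is a well-order, being the order of ordinals written in Cantor normal form. It is compatible with addition, and $0$ is its least element.

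Give a product of elements of $G$ and generators $t_i$ the degree $\sum n_ie_i$, where $n_i$ is the number of occurrences of $t_i$. Let $F_\gamma$ and $F_{<\gamma}$ be the spans of the products of degree $\le\gamma$ and $<\gamma$. Then $F_0=kG$, and
$$F_\alpha F_\beta\subseteq F_{\alpha+\beta},\qquad \Delta(F_\gamma)\subseteq\sum_{\alpha+\beta\le\gamma}F_\alpha\otimes F_\beta.\tag{2}$$
For a subspace $V\subseteq H$ put
$$\operatorname{gr}V=\bigoplus_{\gamma}\big((V\cap F_\gamma)+F_{<\gamma}\big)/F_{<\gamma}.$$
Write $K=\operatorname{gr}H=\bigoplus_\gamma K_\gamma$. We use the usual lifting principle.

**(L)** *Representatives in $V$ of a homogeneous basis of $\operatorname{gr}V$ form a basis of $V$. Those of degree $\le\gamma$ span $V\cap F_\gamma$.*

Independence follows by looking at the terms of largest degree in a relation. Spanning follows by induction on $\gamma$.

Extend a homogeneous basis of $\operatorname{gr}U$ to one of $K$, and take representatives, choosing them in $U$ for the first part. By (L), we get a basis of $H$ such that $U$ and each $F_\gamma$ are spanned by subsets of it. If $u\in F_\gamma$, then by (2) the tensors $b\otimes b'$ of basis elements occurring in $\Delta(u)$ have total degree $\le\gamma$. Keeping those of total degree exactly $\gamma$ gives the induced coproduct on $K_\gamma$. With it, $K$ is a graded bialgebra, with $K_0=kG$ and $\varepsilon(K_\gamma)=0$ for $\gamma\neq0$.

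If moreover $u\in U$, all the left factors $b$ lie in $U$. Hence $\operatorname{gr}U$ is a graded right coideal subalgebra of $K$ containing $G$.

The algebra $K$ is generated by $G$ and the classes $y_i\in K_{e_i}$ of the $t_i$, and the $y_i$ satisfy (1). Let $R$ be the graded subalgebra generated by the $y_i$ alone. There are finitely many words of each degree, so
$$R_0=k,\qquad \dim R_\gamma<\infty .$$
For $\gamma=\sum n_ie_i$ put $g_\gamma=\prod g_i^{n_i}$ and $\chi_\gamma=\prod\chi_i^{n_i}$. Multiplying out (1) gives, for $r\in R_\gamma$ and $g\in G$,
$$gr=\chi_\gamma(g)\,rg,\qquad \Delta(r)\in r\otimes g_\gamma+\sum_{\alpha+\beta=\gamma,\ \beta\ne0}R_\alpha\otimes K_\beta.\tag{3}$$
In particular, $R$ is a right coideal subalgebra of $K$.

**Lemma 1.** *If $E$ is a graded right coideal subalgebra of $K$ containing $G$, then $E=\bigoplus_{g\in G}g\,(E\cap R)$.*

*Proof.* Every $u\in K_\gamma$ can be written as $u=\sum_g gr_g$ with $r_g\in R_\gamma$. By (3), the component of $\Delta(u)$ in $K\otimes K_0$ is $\sum_g gr_g\otimes gg_\gamma$. The elements $gg_\gamma$ are linearly independent. So $u=0$ forces every $r_g=0$. Likewise $u\in E$ forces every $gr_g\in E$, and hence $r_g\in E$. ∎

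Let $\mathcal L$ be the set of graded right coideal subalgebras of $K$ contained in $R$. It contains $k$, $R$ and
$$S=R\cap\operatorname{gr}U.$$
It is closed under unions and intersections of nonempty chains.

## 3. Minimal extensions

Write $(n)_q=1+q+\dots+q^{n-1}$.

**Lemma 2.** *Let $B\subsetneq A$ be members of $\mathcal L$ with no member of $\mathcal L$ strictly between them. Then there are a homogeneous $x\in A$ of nonzero degree and $h\in\{2,3,\dots,\infty\}$ such that the powers $x^n$, $0\le n<h$, form a basis of $A$ as a left $B$-module.*

*Proof.* Let $\delta$ be the least degree with $A_\delta\ne B_\delta$. Then $\delta\neq0$. Choose $x\in A_\delta\setminus B_\delta$, and put $g=g_\delta$ and $q=\chi_\delta(g)$. Let $h$ be the least $n\geq 1$ with $(n)_q=0$, or $\infty$ if there is none.

*Step 1: $B$ and $x$ generate $A$.* Since $A$ is a graded right coideal and $A_\alpha=B_\alpha$ for $\alpha<\delta$, formula (3) gives
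$$\Delta(x)\in x\otimes g+B\otimes K.\tag{4}$$
So the subalgebra generated by $B$ and $x$ belongs to $\mathcal L$. It strictly contains $B$, so it equals $A$.

*Step 2: $B$ is the kernel of a derivation.* Choose a linear form $f:A\to k$ with $f(x)=1$ which vanishes on $B_\delta$ and on every $A_\gamma$ with $\gamma\ne\delta$. Then $f(B)=0$, and
$$f(aa')=f(a)\varepsilon(a')+\varepsilon(a)f(a')\qquad(a,a'\in A).\tag{5}$$
To check (5), take $a,a'$ homogeneous. If one has degree $0$, it is a scalar, and (5) follows from $f(1)=0$. Otherwise the right side is zero. So is the left side: either the two degrees do not add up to $\delta$, or both are less than $\delta$ and $aa'\in B$.

Define
$$\partial=(f\otimes\mathrm{id})\Delta:\ A\longrightarrow K .$$
By (5) and by coassociativity, respectively,
$$\partial(aa')=\partial(a)\,a'+a\,\partial(a'),\qquad (\partial\otimes \mathrm{id})\Delta=\Delta\partial .$$
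The first identity shows that $\ker\partial$ is a subalgebra, and the second that it is a right coideal. It is graded, because $\partial$ maps $A_{\gamma+\delta}$ into $K_\gamma$ and kills the components whose degree is not of the form $\gamma+\delta$. Thus $\ker\partial\in\mathcal L$.

Now $\partial(B)=0$, since $\Delta(B)\subseteq B\otimes K$, while $\partial(x)=g\neq0$ by (4). So $B\subseteq\ker\partial\subsetneq A$, and therefore
$$\ker\partial=B.$$

*Step 3: the powers span.* For $b\in B_\beta$ and $n\ge1$, the Leibniz rule and (3) give
$$\partial\big(xb-\chi_\beta(g)\,bx\big)=gb-\chi_\beta(g)\,bg=0,$$
$$\partial(x^n)=\sum_{l=0}^{n-1}x^{n-1-l}gx^l=(n)_q\,x^{n-1}g .$$
By Step 2,
$$xb-\chi_\beta(g)\,bx\in B,\qquad\text{and}\qquad x^h\in B\ \text{ if }h<\infty.\tag{6}$$
Hence $\sum_{0\le n<h}Bx^n$ is stable under left multiplication by $B$ and by $x$. It contains $1$, so it equals $A$ by Step 1.

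*Step 4: the powers are independent.* Suppose $\sum_{n=0}^m b_nx^n=0$ with $b_n\in B$, $b_m\ne0$ and $m<h$. Take $m$ least possible; clearly $m\ge1$. Applying $\partial$ and cancelling $g$ gives
$$\sum_{n=1}^m(n)_q\,b_nx^{n-1}=0.$$
Since $(m)_q\ne0$, this contradicts the choice of $m$. ∎

## 4. Maximal chains

Let $\mathcal C$ be any maximal chain in $\mathcal L$. It contains $k$ and $R$. We do not assume that it is finite or well-ordered.

A *jump* is a pair $j=(B_j,A_j)$ of consecutive members $B_j\subsetneq A_j$ of $\mathcal C$. The jumps are linearly ordered by setting $j<j'$ when $A_j\subseteq B_{j'}$. By maximality of $\mathcal C$, no member of $\mathcal L$ lies strictly between $B_j$ and $A_j$. So Lemma 2 gives an element $x_j$ and a height $h_j$ for each jump. We order the $x_j$ by their indices.

For $C\in\mathcal C$ put $J(C)=\{j: A_j\subseteq C\}$. This is an initial segment of the set of jumps, and $J(B_j)=\{j':j'<j\}$.

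**Lemma 3.** *For every $C\in\mathcal C$, the monomials in the $x_j$ with $j\in J(C)$ form a basis of $C$.*

*Proof.* These monomials lie in $C$. Let $M(C)$ be their span.

*Independence.* Suppose there is a nontrivial linear relation among monomials. Choose one involving as few generators as possible, and let $x_j$ be the largest of them. The relation reads $\sum_{n<h_j}b_nx_j^n=0$, where each $b_n$ is a combination of monomials in the smaller generators, so that $b_n\in B_j$. By Lemma 2, every $b_n$ is zero. One of the equations $b_n=0$ is then a nontrivial relation with fewer generators, a contradiction.

*Spanning.* We prove $C_\gamma\subseteq M(C)$ for all $C\in\mathcal C$, by induction on $\gamma$ and, for fixed $\gamma$, on $\dim C_\gamma$. We may assume $\gamma\ne0$ and $C_\gamma\ne0$.

Call a member of $\mathcal C$ *upper* if it contains $C_\gamma$, and *lower* otherwise. Thus $C$ is upper, $k$ is lower, and every lower member is contained in every upper member. Let $A$ be the intersection of the upper members and $B$ the union of the lower members. Both lie in $\mathcal L$ and are comparable with every member of $\mathcal C$, so both lie in $\mathcal C$.

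Clearly $A$ is upper and $A\subseteq C$, so $A_\gamma=C_\gamma$. Also $B$ is lower, since a finite basis of $C_\gamma$ contained in $B$ would lie in a single lower member. Hence $(B,A)$ is a jump $j\in J(C)$, and $\dim B_\gamma<\dim C_\gamma$.

By Lemma 2, the space $C_\gamma=A_\gamma$ is the sum of the spaces $B_\beta\,x_j^n$ with $n<h_j$ and $\beta+n\deg x_j=\gamma$. If $n>0$, then $\beta<\gamma$. If $n=0$, then $\beta=\gamma$ and the dimension has dropped. In both cases $B_\beta\subseteq M(B)$ by induction. Finally, $M(B)\,x_j^n\subseteq M(C)$. ∎

## 5. Proof of the Theorem

By Zorn's lemma, choose the maximal chain $\mathcal C$ so that it contains $S$. By Lemmas 1 and 3, the products $gm$, with $g\in G$ and $m$ a monomial in the $x_j$, form a homogeneous basis of $K$. Those involving only indices $j\in J(S)$ form a basis of $\operatorname{gr}U$.

Choose a representative $v_j\in F_{\deg x_j}$ of each $x_j$, taking $v_j\in U$ when $j\in J(S)$. Give $v_j$ the height $h_j$, and order the $v_j$ by their indices. Put
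$$P=\{v_j: j\text{ a jump}\},\qquad T=\{v_j:j\in J(S)\}.$$
Each product $g\,v_{j_1}^{n_1}\cdots v_{j_r}^{n_r}$ represents $g\,x_{j_1}^{n_1}\cdots x_{j_r}^{n_r}$, and it lies in $U$ if all its indices lie in $J(S)$. By (L), $P$ is a set of PBW generators of $H$, and $T$ is a set of PBW generators of $U$. ∎

Since $T$ is an initial segment of $P$, the proof also shows that $H$ is a free left $U$-module on the monomials in $P\setminus T$.

The heights are explicit. If the scalar $q$ of Lemma 2 has finite order $N>1$, then $h=N$. If $q=1$ and $\operatorname{char}k=p>0$, then $h=p$. Otherwise $h=\infty$.

## 6. Complements: Zhou's generalization

**(a) Several subalgebras.** Let $U_1\subseteq\dots\subseteq U_r=H$ be right coideal subalgebras containing $G$. Choose $\mathcal C$ to contain every $S_l=R\cap\operatorname{gr}U_l$, and choose $v_j$ in the first $U_l$ with $j\in J(S_l)$. Section 5 then gives sets of PBW generators $T_1\subseteq\dots\subseteq T_r=P$ of the $U_l$.

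**(b) Arbitrary orders.** *These bases remain bases if $P$ is given any other linear order. The factor $g$ may also be placed on the right.*

*Proof.* Write $x^{\mathbf n}$ for the monomial with exponents $\mathbf n=(n_j)$ in the original order. Compare exponent vectors at the largest index where they differ. Let $w$ be a rearrangement of the factors of $x^{\mathbf n}$. We claim that $w$ is a nonzero multiple of $x^{\mathbf n}$ plus a combination of monomials $x^{\mathbf m}$ with $\mathbf m<\mathbf n$.

Let $x_j$ be the largest generator in $w$, and let $w'$ be obtained by deleting all its occurrences. Moving $x_j$ to the right by (6) gives
$$w\in k^\times\, w'x_j^{n_j}+\sum_{m<n_j}B_j\,x_j^m .$$
Since $B_j=M(B_j)$, the claim follows by induction on the number of distinct generators in $w$.

So in each finite-dimensional space $C_\gamma$, with $C\in\mathcal C$, the reordered monomials are related to the original ones by an invertible triangular matrix. By (3), moving $g$ to the right only introduces a nonzero scalar. Now apply Lemma 1 and (L). ∎

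For $l<l'$, we may place $T_l$ first with $g$ on the left, or last with $g$ on the right. Hence the monomials in $T_{l'}\setminus T_l$, in any order, form a basis of $U_{l'}$ both as a left and as a right $U_l$-module.

**(c) Pointed Hopf algebras.** *The Theorem, (a) and (b) hold for any pointed Hopf algebra $H$ with abelian group $G$ that satisfies one of the following conditions:*

1. *$H$ is generated by $G$ and common eigenvectors for conjugation by $G$;*
2. *$k$ is algebraically closed and the conjugation action of $G$ on $H$ is locally finite.*

*Proof.* In both cases, every nonzero subquotient of the $G$-module $H$ has a one-dimensional submodule. Let $(H_n)$ be the coradical filtration. We use the Taft–Wilson theorem [Mo, Theorem 5.4.1]: for $n\ge1$, every element of $H_n$ is a sum of elements $c$ satisfying
$$\Delta(c)\in c\otimes a+b\otimes c+H_{n-1}\otimes H_{n-1}\quad\text{for some }a,b\in G.$$

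Let $L\subsetneq H$ be a subbialgebra containing $G$, and take the least $n$ with $H_n\not\subseteq L$. Then $n\ge1$, and some $c$ as above lies outside $L$. The space
$$V=\{v\in H:\ \Delta(v)-v\otimes b^{-1}a-1\otimes v\in L\otimes L\}$$
is stable under conjugation by $G$, and it contains $L$ and $b^{-1}c$. Choose $t\in V\setminus L$ whose class spans a $G$-stable line in $V/L$. Then $L$ and $t$ generate a larger subbialgebra.

Start from $kG$ and repeat this by transfinite recursion, taking unions at limit stages. We obtain a well-ordered family $(t_i)$ which generates $H$ together with $G$ and satisfies
$$\Delta(t_i)\in t_i\otimes g_i+1\otimes t_i+L_i\otimes L_i,\qquad gt_i\in\chi_i(g)\,t_ig+L_i .$$
Here $g_i\in G$, the $\chi_i$ are characters, and $L_i$ is generated by $G$ and the $t_{i'}$ with $i'<i$.

Define the filtration as in Section 2, using this well-order. Every element of $\Gamma$ supported on indices $i'<i$ is less than $e_i$. So (2) still holds, the extra terms vanish in $K$, and the classes $y_i$ satisfy (1) exactly. The rest of the argument is unchanged. ∎

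Left coideal subalgebras are handled by passing to the opposite coproduct. Together, (a), (b) and (c) give [Zh, Theorem A].
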